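\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lev}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\numberwithin{equation}{section}
\title[Gauduchon metrics by Hahn--Banach]{Conformal Gauduchon metrics by the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
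\begin{document}
\begin{abstract}
We give a short proof of Yin's theorem that, on a connected noncompact
complex manifold of dimension at least two, any Hermitian metric is
conformal to a Gauduchon metric. The conformal factor comes from one
application of the Hahn--Banach theorem on the space of test functions,
made possible by an explicit bump function. The proof needs no boundary
value problem, Green function, Harnack inequality, or passage to a limit.
The same construction yields Yin's Levi criterion for uniqueness,
including the converse on manifolds with at least two ends, without the
Martin boundary. We also give short proofs of Yin's uniqueness theorems
for complex Lie groups and for compactifications with compact fibers.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a connected noncompact complex manifold with
$\dim_\C M=n\geq2$. Functions are smooth and real unless we say otherwise.
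We write Hermitian metrics as positive $(1,1)$-forms, and call $\alpha$
\emph{Gauduchon} if $\ddbar\alpha^{n-1}=0$. We say that the conformal class
$[\alpha]$ \emph{has uniqueness} if it contains a Gauduchon metric and any
two of its Gauduchon metrics have constant ratio.

On a compact connected manifold every class has uniqueness, by Gauduchon's
theorem \cite{Gauduchon}. The noncompact case was recently treated by Yin
\cite{Yin}. The four theorems below are Theorems~1.1--1.4 of that paper.
Our purpose is to give simpler proofs of them, starting with existence.

\begin{theorem}\label{thm:existence}
Given a Hermitian metric $\alpha$ on $M$ and a point $x_0\in M$, one can
find a smooth function $\rho>0$ with $\rho(x_0)=1$ and
$\ddbar(\rho\alpha^{n-1})=0$. In particular, the metric
$\rho^{1/(n-1)}\alpha\in[\alpha]$ is Gauduchon.
\end{theorem}

The equation for $\rho$ is adjoint to the one defined by the
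\emph{complex Laplacian}
\begin{equation}\label{eq:laplacian}
L_\alpha f=\frac{n\ii\ddbar f\wedge\alpha^{n-1}}{\alpha^n}.
\end{equation}
Yin obtains a positive adjoint solution by quoting criticality theory,
which is built on Green functions; see \cite{Pinchover}. Such solutions
are also known in the theory of Fokker--Planck equations \cite{BRS}.
A direct proof on manifolds is given by Pessoa, Pigola, and Setti
\cite[\S2]{PPS}. It solves adjoint Dirichlet problems on an exhaustion by
the Fredholm alternative and Schauder theory, proves that the solutions are
positive, and passes to a limit.

We instead fix a test function $\varphi\geq0$, $\varphi\not\equiv0$, and
apply the Hahn--Banach theorem to
\[
p(h)=\inf\{t\in\R: h\leq t\varphi+L_\alpha f
\text{ for some }f\in C_c^\infty(M)\},\qquad h\in C_c^\infty(M).
\]
A bump function gives $p<+\infty$, and the maximum principle gives
$p>-\infty$. Every linear functional below $p$ is then a positive adjoint
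solution. On compact spaces, this use of the Hahn--Banach theorem goes back
to Sullivan \cite{Sullivan} and Harvey--Lawson \cite{HL}. There it produces
harmonic measures of laminations \cite[Theorem~3.5]{Candel} and Gauduchon
metrics with no prescribed conformal class \cite{Popovici}. Normalizing an
infinite measure on one fixed set is also the approach of \cite{AHPTZ} to
stationary measures of group actions. What we add is Lemma~\ref{lem:bump},
which replaces compactness, and the use of $p$ to decide uniqueness.

\begin{definition}\label{def:critical}
The operator $L_\alpha$ is \emph{critical} if $u>0$ and $L_\alpha u\leq0$
force $u$ to be constant, and \emph{subcritical} otherwise. The \emph{Levi
form} $\Lev f$ has matrix $(f_{z_j\bar z_k})$ in holomorphic coordinates.
A \emph{positive Levi direction} of $f$ is a $(1,0)$-vector $Z$ with
$\Lev f(Z,\bar Z)>0$, and negative directions are defined likewise.
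The manifold $M$ \emph{has at least two ends} if the complement of some
compact set has two components that are not relatively compact.
\end{definition}
In \cite{Yin} criticality is attributed to $P_\alpha=-L_\alpha$ and is also
expressed by Green functions. Remark~\ref{rem:green} recalls why the two
descriptions agree.

\begin{theorem}[Levi criterion]\label{thm:levi}
For the statements
\begin{enumerate}
\item no function on $M$ that is bounded above has a positive Levi
direction at all points,
\item $L_\alpha$ is critical for all $\alpha$,
\item all Hermitian conformal classes have uniqueness,
\item for all $\alpha$, the positive solutions of $L_\alpha u=0$ are constant,
\end{enumerate}
one has $(1)\Leftrightarrow(2)$, $(2)\Rightarrow(3)$, and
$(2)\Rightarrow(4)$. Suppose that $M$ has at least two ends. Then the four
statements are equivalent, and the properties in $(2)$, $(3)$, and $(4)$
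are equivalent for each single metric $\alpha$.
\end{theorem}

The proof in \cite{Yin} uses Green potentials and the decomposition of the
Martin boundary by ends. We derive everything from the construction above.
With two ends, two different solutions are obtained by making the linear
functional agree with $p$ at two different test functions.

\begin{theorem}[Lie group criterion]\label{thm:lie}
Suppose that $M=G$ is a complex Lie group, and let $\fk$ be the real Lie
algebra of a maximal compact subgroup $K$. Each of the statements $(1)$,
$(3)$, and $(4)$ of Theorem~\ref{thm:levi} is equivalent to
\begin{equation}\label{eq:lie}
\dim_\C(\fk\cap\ii\fk)=n-1,
\end{equation}
and \eqref{eq:lie} implies that $G$ is abelian.
\end{theorem}

For nonabelian groups, \cite{Yin} treats nilpotent, solvable, and
semisimple quotients separately, the last by the Poisson transform.
Here one formula gives nonuniqueness on all of them, and Engel's theorem
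is the only structure theory used.

\begin{theorem}[Compactifications with compact fibers]\label{thm:fibers}
Let $\pi:X\to B$ be a compactification of $M$ with compact fibers which
carries a potential, as in Definition~\ref{def:completion}. If $B$ is not
a point, suppose also that some nonempty fiber of $\pi$ lies in $M$.
Then $L_\alpha$ is critical and $[\alpha]$ has uniqueness for all $\alpha$.
\end{theorem}

Section~\ref{sec:prelim} lists the textbook facts that we use.
Section~\ref{sec:existence} contains the whole proof of
Theorem~\ref{thm:existence}. Sections~\ref{sec:levi}, \ref{sec:lie},
and~\ref{sec:fibers} prove the other three theorems in order.
No result of \cite{Yin} is assumed, and arguments adapted from that paper
are credited where they occur.

\section{Preliminaries}\label{sec:prelim}
By an \emph{elliptic operator} on $M$ we mean an operator given in real
coordinates by $Q=\sum a^{jk}\partial_j\partial_k+\sum b^j\partial_j+c$,
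with smooth real coefficients and $(a^{jk})$ positive definite. Its formal
adjoint $Q^*$ with respect to a fixed smooth positive measure $\mu$ is again
elliptic. The letter $L$ denotes an elliptic operator with $L1=0$, and
Definition~\ref{def:critical} applies to any such $L$. Writing
$|du|^2=\sum a^{jk}\partial_ju\,\partial_ku$, we have
\begin{equation}\label{eq:chain}
L\big(F(u)\big)=F'(u)Lu+F''(u)|du|^2.
\end{equation}
The existence proof rests on three standard facts.

\smallskip\noindent
\emph{The Hahn--Banach theorem.} If $p$ is a finite sublinear functional on
a real vector space and $h_0$ is a vector, there is a linear functional
$\ell\leq p$ with $\ell(h_0)=p(h_0)$.

\smallskip\noindent
\emph{Weyl's lemma} \cite[Corollary~8.3.2]{Hormander}. A distribution
annihilated by an elliptic operator is a smooth function.

\smallskip\noindent
\emph{Hopf's maximum principle} \cite[Theorem~3.5]{GT}. If $Lu\geq0$ and $u$
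attains its maximum, then $u$ is constant. If $Qu=0$ and $u\geq0$, then
$u>0$ or $u\equiv0$. The second statement holds for any sign of $c$, since
$(Q-\max\{c,0\})u\leq0$.

\section{The adjoint equation and existence}\label{sec:existence}
Fix $L$ and a function $\varphi\in C_c^\infty(M)$ with $\varphi\geq0$ and
$\varphi\not\equiv0$. The first lemma spreads the positivity of $\varphi$
to any given point. It uses a compactly supported form of Hopf's barrier.

\begin{lemma}\label{lem:bump}
For each $x\in M$ there is $f\in C_c^\infty(M)$ such that $\varphi+Lf$ is
nonnegative on $M$ and positive at $x$.
\end{lemma}
\begin{proof}
Choose $o$ with $\varphi(o)>0$, and a smooth chart $y$ onto $\R^{2n}$ with
$y(o)=0$. We may assume that $x$ lies in the ball $\{|y|<1\}$. Indeed,
compactly supported diffeomorphisms act transitively on the connected
manifold $M\setminus\{o\}$ \cite[\S4]{Milnor}, and we can move the chart by
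one of them.

Put $q=1-|y|^2$. For $\lambda>0$ let $b=e^{-\lambda/q}$ in the ball and $b=0$
elsewhere. Then $b\in C_c^\infty(M)$, and in the ball \eqref{eq:chain} gives
\[
Lb=\lambda q^{-4}b\,\big((\lambda-2q)|dq|^2+q^2Lq\big).
\]
Take $0<r<1$ with $\varphi>0$ on $\{|y|\leq r\}$. On the compact shell
$\{r\leq|y|\leq1\}$, the function $|dq|^2$ is positive and $Lq$ is bounded.
So we can fix $\lambda$ with $Lb>0$ on $\{r\leq|y|<1\}$. For small
$\varepsilon>0$, the function $\varphi+\varepsilon Lb$ is positive on
$\{|y|\leq r\}$ too, hence on the whole ball. Outside the ball it equals
$\varphi$. Take $f=\varepsilon b$.
\end{proof}

Call $t\in\R$ \emph{admissible} for $h\in C_c^\infty(M)$ if
$h\leq t\varphi+Lf$ for some $f\in C_c^\infty(M)$, and let $p(h)$ be the
infimum of the admissible numbers.

\begin{proposition}\label{prop:main}
For every $h_0\in C_c^\infty(M)$ there is a smooth function $\rho>0$ with
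\[
L^*\rho=0,\qquad \int\rho\varphi\,d\mu=1,\qquad \int\rho h_0\,d\mu=p(h_0).
\]
\end{proposition}
\begin{proof}
Given $h$, a finite sum of functions $\varphi+Lf$ from Lemma~\ref{lem:bump}
is nonnegative on $M$ and positive on $\supp h$. A large multiple of the sum
dominates $h$, so $p(h)<+\infty$.

No $t<0$ is admissible for $0$. Otherwise some $f\in C_c^\infty(M)$ would
satisfy $Lf\geq|t|\varphi$. As $f$ attains its maximum, it would be
constant, and $\varphi$ would vanish. Admissible numbers can be added and
multiplied by positive constants. It follows that $p(0)=0$, that
$p(h)\geq-p(-h)>-\infty$, and that $p$ is sublinear.

Take a linear functional $\ell\leq p$ with $\ell(h_0)=p(h_0)$. By definition,
\[
p(h)\leq0\ \text{ for }h\leq0,\qquad p(\pm Lf)\leq0,\qquad
p(\pm\varphi)\leq\pm1.
\]
Thus $\ell$ is nonnegative on nonnegative functions, so it is a distribution,
and it satisfies $\ell(Lf)=0$ and $\ell(\varphi)=1$. By Weyl's lemma,
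$\ell=\rho\mu$ with $\rho$ smooth and $L^*\rho=0$. Since $\rho\geq0$ and
$\rho\not\equiv0$, the maximum principle gives $\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $L=L_\alpha$ and $\mu=\alpha^n$. By \eqref{eq:laplacian} and Stokes'
theorem,
\begin{equation}\label{eq:adjoint}
(L_\alpha^*\rho)\,\alpha^n=n\ii\ddbar(\rho\alpha^{n-1}).
\end{equation}
Apply Proposition~\ref{prop:main} with $h_0=0$, and divide $\rho$ by
$\rho(x_0)$.
\end{proof}

By \eqref{eq:adjoint}, the class $[\alpha]$ has uniqueness exactly when the
positive solutions of $L_\alpha^*\rho=0$ are all proportional. Any $\mu$ may
be used to test this, because a change of $\mu$ multiplies all solutions by
the same positive function.

\section{The Levi criterion}\label{sec:levi}
The first two lemmas compare criticality with Levi forms. Their counterparts
are in \cite[\S4]{Yin}, where the series below is formed from Green
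potentials.

\begin{lemma}\label{lem:strict}
If $L$ is subcritical, there is a function $w$ with $0<w<1$ and $Lw>0$
everywhere. Conversely, if $Lw>0$ for some $w$ that is bounded above, then
$L$ is subcritical.
\end{lemma}
\begin{proof}
Let $u>0$ be nonconstant with $Lu\leq0$. The function
$Le^{-u}=e^{-u}(|du|^2-Lu)$ is nonnegative and not identically zero, so we
may choose $\varphi\leq Le^{-u}$. Lemma~\ref{lem:bump} gives
$f_1,f_2,\ldots\in C_c^\infty(M)$ such that the functions $\varphi+Lf_j$ are
nonnegative and have no common zero. Choose $\varepsilon_j>0$ so small that
$\sum\varepsilon_j\leq1$ and that $\sum\varepsilon_jf_j$ converges uniformly
on $M$ and smoothly on compact sets. Then $w=e^{-u}+\sum\varepsilon_jf_j$ is
bounded, and
\[
Lw\geq\sum\varepsilon_j(\varphi+Lf_j)>0.
\]
An increasing affine change of $w$ gives $0<w<1$. For the converse, take
$u=1+\sup w-w$.
\end{proof}

\begin{lemma}\label{lem:trace}
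If $u$ has a positive Levi direction at each point, then $L_\alpha u>0$ for
some metric $\alpha$. If $u$ also has a negative Levi direction at each
point, then $L_\alpha u=0$ for some metric $\alpha$.
\end{lemma}
\begin{proof}
The operator $L_\alpha$ is linear in the inverse of the metric. Hence a
locally finite sum $\sum\theta_iL_{\alpha_i}$, with functions $\theta_i\geq0$
having no common zero, is a complex Laplacian. Near a given point,
$L_\alpha u>0$ holds for a metric in which a positive direction at that point
is short enough. A partition of unity now proves the first claim. For the
second, take complex Laplacians $L_\pm$ with $L_+u>0>L_-u$, and use
$(L_+u)L_--(L_-u)L_+$.
\end{proof}

The next lemma is known; see \cite{Pinchover,PPS}. It follows from a second
application of the existence result.

\begin{lemma}\label{lem:dual}
Suppose that $L^*1=0$. Then $L$ is critical if and only if $L^*$ is.
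\end{lemma}
\begin{proof}
By symmetry it suffices to show that $L$ is subcritical when $L^*$ is.
Lemma~\ref{lem:strict} gives $v>0$ with $L^*v<0$. Put $V=-L^*v/v>0$. The
elliptic operator $f\mapsto(L^*+V)(vf)$ annihilates constants, and its
adjoint is $u\mapsto v(L+V)u$. Proposition~\ref{prop:main}, applied to this
operator, gives $u>0$ with $Lu=-Vu<0$.
\end{proof}

\begin{lemma}\label{lem:ends}
If $M$ has at least two ends and $L$ is subcritical, then $L^*\rho=0$ has two
positive solutions that are not proportional.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strict} we can choose $v>0$ and $\varphi$ with
$Lv+\varphi\leq0$. Cutting off the indicator function of one of the two
components in Definition~\ref{def:critical}, we obtain
$\chi_1,\chi_2\geq0$ with $\chi_1+\chi_2=1$, each locally constant outside a
compact set and each with noncompact zero set. The functions
\[
h_i=L(\chi_iv)-\chi_i(Lv+\varphi),\qquad i=1,2,
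\]
have compact support, and they satisfy $h_i\geq L(\chi_iv)$ and
$h_1+h_2=-\varphi$.

We claim that $p(h_i)\geq0$. If not, $h_i\leq t\varphi+Lf$ for some $t<0$ and
$f\in C_c^\infty(M)$, and then $L(f-\chi_iv)\geq|t|\varphi$. Outside
$\supp f$, the function $f-\chi_iv$ is nonpositive and has a zero. It
therefore attains its maximum on $M$ and is constant, which contradicts
$\varphi\not\equiv0$.

Proposition~\ref{prop:main} gives positive solutions $\rho_1,\rho_2$ with
$\int\rho_i\varphi\,d\mu=1$ and $\int\rho_ih_i\,d\mu\geq0$. If they were
proportional they would be equal, and adding the two inequalities would give
$-1\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
A function with $L_\alpha w>0$ has a positive Levi direction at each point.
So Lemmas~\ref{lem:strict} and~\ref{lem:trace} give $(1)\Leftrightarrow(2)$.

Now fix $\alpha$. A conformal change multiplies $L_\alpha$ by a positive
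function, so by Theorem~\ref{thm:existence} we may assume that $\alpha$ is
Gauduchon. Put $L=L_\alpha$ and $\mu=\alpha^n$. Then $L^*1=0$, and $[\alpha]$
has uniqueness exactly when the positive solutions of $L^*\rho=0$ are constant.

If $L$ is critical, then so is $L^*$ by Lemma~\ref{lem:dual}, and both
operators have only constant positive solutions. If $L$ is subcritical, then
so is $L^*$. When $M$ has at least two ends, Lemma~\ref{lem:ends} then applies
to both operators, and each of them has a nonconstant positive solution.
\end{proof}

\begin{remark}\label{rem:green}
In terms of Green functions, $-L$ is called subcritical when the Dirichlet
Green functions $\Gamma_j$ of an exhaustion increase to a finite limit $\Gamma$
off the diagonal, and critical when they diverge. This agrees with
Definition~\ref{def:critical}. If $\Gamma$ is finite, let $F$ be smooth,
concave, equal to the identity on a long interval $[0,R]$, and eventually
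constant. By \eqref{eq:chain}, $F(\Gamma(\cdot,y))$ is a smooth nonconstant
positive supersolution. Conversely, if $v>0$ and $Lv\leq-\varphi$, the maximum
principle gives $\int\Gamma_j(x,y)\varphi(y)\,d\mu(y)\leq v(x)$, so the
$\Gamma_j$ do not diverge.
\end{remark}

\section{Complex Lie groups}\label{sec:lie}
We identify the Lie algebra $\fg$ with the left invariant holomorphic vector
fields, so that $Xf(g)=\partial_zf(g\exp zX)|_{z=0}$. Then
$X\bar Yf=\bar YXf=\Lev f(X,\bar Y)$ for $X,Y\in\fg$, and the holomorphic map
$\Ad:G\to\operatorname{End}\fg$ satisfies
\begin{equation}\label{eq:ad}
(X\Ad)(g)=\Ad(g)\ad X.
\end{equation}
Let $\mu$ be a right Haar measure. The flows of left invariant fields preserve
$\mu$. Hence, in a basis $X_1,\ldots,X_n$ of $\fg$, a complex Laplacian and its
adjoint take the form
\begin{equation}\label{eq:frame}
Lf=\sum_{j,k}a^{jk}X_j\bar X_kf,\qquad
L^*\rho=\sum_{j,k}X_j\bar X_k(a^{jk}\rho).
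\end{equation}

\subsection{Nonabelian groups}
The Gaussian profiles in the next proof come from the model on $\C^n$ in
\cite[\S4.1]{Yin}. The antisymmetry of the Lie bracket, in the form familiar
from coadjoint orbits, carries that model to any nonabelian group.

\begin{proposition}\label{prop:nonunique}
If $G$ is nonabelian, some conformal class does not have uniqueness.
\end{proposition}
\begin{proof}
Choose the basis and a complex linear form $\xi$ on $\fg$ with
$\xi([X_2,X_1])\neq0$. By \eqref{eq:ad}, the holomorphic functions
$f_j(g)=\xi(\Ad(g)X_j)$ satisfy $X_kf_j=-X_jf_k$. Put $x=f_1+\bar f_1$ and
$c_j=X_jf_1$. The $c_j$ are holomorphic, and
\[
X_1x=0,\qquad X_jx=c_j,\qquad X_1f_j=-c_j.
\]
Since $c_2\neq0$ at the identity, $x$ is not constant.

Take the metric for which $X_1$ and the fields $X_j+xf_jX_1$, $j\geq2$, form
a unitary frame. For a function $r=r(x)$ we have $X_1\bar X_1r=0$, so
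\eqref{eq:frame} gives
\begin{align*}
L^*r&=\sum_{j\geq2}\Big(X_j\bar X_jr+2\operatorname{Re}X_1\bar X_j(xrf_j)
+X_1\bar X_1\big(x^2r|f_j|^2\big)\Big)\\
&=\sum_{j\geq2}|c_j|^2\,\big(r''-2(xr)'+x^2r\big).
\end{align*}
For $r=e^{x^2/2}m(x)$ the last factor equals $e^{x^2/2}(m''-m)$. Thus
$e^{x^2/2+x}$ and $e^{x^2/2-x}$ are positive solutions, and they are not
proportional.
\end{proof}

\begin{proposition}\label{prop:nonconstant}
If $G$ is nonabelian, then $L_\alpha u=0$ has a nonconstant positive solution
for some $\alpha$.
\end{proposition}
\begin{proof}
Fix a Hermitian norm on $\fg$. We first find a smooth plurisubharmonic
function $t$ and $X\in\fg$ with $Xt=1$. If some $\ad X$ has a nonzero
eigenvalue, we may assume that $[X,Y]=Y\neq0$, and we take
$t(g)=\log|\Ad(g)Y|^2$. Otherwise $\fg$ is nilpotent by Engel's theorem, so
$[\fg,[\fg,\fg]]\neq[\fg,\fg]$. Choose a complex linear form $\xi$ vanishing on
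$[\fg,[\fg,\fg]]$, and $X,Y$ with $\xi([X,Y])=1$. By \eqref{eq:ad} the function
$\xi(\Ad(g)[X,Y])$ is constant, and we take
$t(g)=2\operatorname{Re}\xi(\Ad(g)Y)$.

Next put $\psi=\log(1+\|\Ad\|^2)$, with the Hilbert--Schmidt norm. This is the
pullback by $\Ad$ of a strictly plurisubharmonic function. By \eqref{eq:ad},
$\Lev\psi$ is semipositive and its kernel is the center of $\fg$. The center
of a nonabelian algebra has codimension at least two, so $\Lev\psi$ has rank at
least two. Moreover $\|X\Ad\|\leq C\|\Ad\|$ for a constant $C$, which gives
$|X\psi|\leq C$ and $X\bar X\psi\leq C^2$.

Let $s=t+\varepsilon\psi$ with $\varepsilon>0$, and $u=e^{-s}$. Then
\[
\Lev u(Z,\bar Z)=u\,\big(|Zs|^2-\Lev s(Z,\bar Z)\big).
\]
Since $Xt=1$ and $X\bar Xt=0$, the field $X$ is a positive direction
everywhere once $\varepsilon$ is small. At each point $\Lev s$ is semipositive
of rank at least two, so it does not vanish on the hyperplane $\{Z:Zs=0\}$.
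This gives a negative direction. Lemma~\ref{lem:trace} now supplies $\alpha$.
\end{proof}

\subsection{Abelian groups and the criterion}
The linear algebra and the explicit metric in this subsection are taken from
\cite[\S\S5.3 and 7.3]{Yin}.

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Put $q=\dim_\C(\fk\cap\ii\fk)$. For $X\in\fk\cap\ii\fk$ the entire function
$z\mapsto\Ad(\exp zX)$ takes values in the compact set $\Ad(K)$. It is
therefore constant, and $X$ is central.

Suppose that $G$ is nonabelian. Then $q\leq n-2$, so \eqref{eq:lie} fails.
Statements (3) and (4) fail by Propositions~\ref{prop:nonunique}
and~\ref{prop:nonconstant}, and (1) fails by Theorem~\ref{thm:levi}.

Now let $G=\C^n/\Lambda$ be abelian, and let $W$ be the real span of $\Lambda$.
Then $K=W/\Lambda$ and $\fk=W$, and $q\leq n-1$ because $G$ is noncompact. The
complex linear forms whose real parts vanish on $W$ have common kernel
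$W\cap\ii W$, so $n-q$ of them are independent over $\C$.

If $q\leq n-2$, we can thus choose linear coordinates in which
$x=\operatorname{Re}z_1$ and $y=\operatorname{Re}z_2$ descend to $G$. Take the
metric with unitary frame
$\partial_{z_1},\ \partial_{z_2}+y\partial_{z_1},\
\partial_{z_3},\ldots,\partial_{z_n}$, and put $T=\partial_y+y\partial_x$.
On functions of $x$ and $y$, \eqref{eq:frame} becomes
\[
4L=\partial_x^2-\partial_x+T^2,\qquad 4L^*=\partial_x^2+\partial_x+T^2.
\]
The function $s=x-y^2/2$ satisfies $Ts=0$. Hence $Le^s=0$ and
$L^*1=L^*e^{-s}=0$. Again (3) and (4) fail, and so does (1).

If $q=n-1$, then $W$ is $\{z_1=0\}$ or $\{\operatorname{Re}z_1=0\}$ in suitable
linear coordinates. Accordingly $z_1$ or $\operatorname{Re}z_1$ induces the
quotient map of $G$ onto $G/K\cong\C$ or $\R$, which is proper.
Theorem~\ref{thm:fibers}, proved independently below, applies with $X=G$,
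$\Phi=0$, and $N=\varnothing$. So every $L_\alpha$ is critical, and
Theorem~\ref{thm:levi} gives (1), (3), and (4).
\end{proof}

\section{Compactifications with compact fibers}\label{sec:fibers}
\begin{definition}\label{def:completion}
Let $B$ be a point, the line $\R$, or a parabolic Riemann surface, that is, a
connected noncompact one with no positive Green function. Let $X$ be a
Hausdorff space containing $M$ as an open subset, and put $E=X\setminus M$.
A proper continuous map $\pi:X\to B$ is a \emph{compactification with compact
fibers} if $\pi|_M$ is pluriharmonic when $B=\R$ and holomorphic when $B$ is
a surface. A \emph{potential} is an upper semicontinuous function
$\Phi:X\to[-\infty,0]$ such that $U=\{\Phi>-\infty\}$ is a dense subset of $M$
and the following holds for some open $N\subset X$.
\begin{itemize}
\item If $B$ is a point, then $E\subset N$ and $\Phi$ is plurisubharmonic on
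$N\cap M$.
\item Otherwise $U$ is open, $X\setminus U\subset N$, and $\Phi$ is smooth on
$U$ and plurisubharmonic on $N\cap U$.
\end{itemize}
\end{definition}
Yin also requires that $U$ meet every fiber and, if $B$ is not a point, that
$N$ contain the critical points of $\pi$ \cite[Definition~6.1]{Yin}. These
conditions will not be needed.

We follow Yin in perturbing by $\varepsilon\Phi$. Because
Lemma~\ref{lem:strict} gives a strict inequality, the classical comparison
with harmonic measure can replace the fiber minima and viscosity limits
of \cite{Yin}.

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
By Theorem~\ref{thm:levi} it suffices to prove criticality. Suppose that
$L=L_\alpha$ is subcritical, and take $w$ with $0<w<1$ and $Lw>0$. We will show
that $w$ attains its maximum, which is impossible.

For $\varepsilon>0$, the function $w_\varepsilon=w+\varepsilon\Phi$, extended
by $-\infty$ on $E$, is upper semicontinuous on $X$. We note that
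\begin{equation}\label{eq:nomax}
w_\varepsilon-h\ \text{ has no local maximum at a point of }N\cap U
\end{equation}
if $h$ is pluriharmonic near that point. Indeed, take a small holomorphic disc
through the point, tangent to a positive Levi direction of $w$. On this disc
$\varepsilon\Phi-h$ is subharmonic and $w$ is strictly subharmonic. So the
value of the sum at the center is less than its mean over small circles.

If $B$ is a point, then $X$ is compact and $C=X\setminus N$ is a compact subset
of $M$. By \eqref{eq:nomax} the maximum of $w_\varepsilon$ is attained in $C$,
so $w_\varepsilon\leq\max_Cw$. Letting $\varepsilon\to0$ gives $w\leq\max_Cw$
on $U$, and hence on $M$.

In the other cases $\pi(E)$ is closed, since $\pi$ is proper. So there is a
closed interval or coordinate disc $D\subset B$ for which $C=\pi^{-1}(D)$ is a
nonempty compact subset of $M$. Put $m=\max_Cw$. Exhaust $B$ by smooth
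relatively compact domains $B_j\supset D$. Let $e_j$ be harmonic on
$B_j\setminus D$, with boundary values $0$ on $\partial D$ and $1$ on
$\partial B_j$. Then $e_j\to0$ pointwise. This is clear on $\R$, where $e_j$ is
piecewise affine, and on a surface it is the usual characterization of
parabolicity \cite[Chapter~IV, 6C]{AS}.

Fix $j$, and let $Y$ be the compact set
$\pi^{-1}(\overline{B_j\setminus D})$. Since $Y\setminus N$ is a compact subset
of $U$, we have $Lw_\varepsilon>0$ on it for small $\varepsilon$. Together with
\eqref{eq:nomax}, this shows that $w_\varepsilon-e_j\circ\pi$ has no finite
local maximum over $B_j\setminus D$. It is at most $m$ over $\partial D$ and at
most $0$ over $\partial B_j$, so it is at most $m$ on $Y$. Let
$\varepsilon\to0$ and then $j\to\infty$. We get $w\leq m$ on $U\setminus C$,
and hence on $M$. In all cases $w$ attains its maximum on $C$.
\end{proof}

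\end{document}
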